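\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\BB}{\mathcal{B}}

\begin{document}
\title[Leaves of Limit Laminations]{Leaves of Limit Laminations of Embedded Minimal Disks: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernstein and Tinaglia proved that, in a compact mean-convex three-manifold without closed minimal surfaces, each leaf of a limit of embedded minimal disks is a disk or an annulus. We give a simpler proof. A crossing argument shows that any pair of pants in a leaf has a boundary curve with closed lifts, and a barrier argument shows that such a curve bounds a disk in the leaf.
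\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega$ be a Riemannian three-manifold, written as an increasing union of open sets $\Omega_i$, and let $\Sigma_i$ be a minimal disk properly embedded in $\Omega_i$. Along a subsequence $\mathcal S$, the curvatures of these disks blow up at each point of a closed set $K$, and away from $K$ the disks converge to a minimal lamination $\LL$; see \cite[Appendix B]{CM4}. As in \cite{BT}, we call $(\Omega,K,\LL,\mathcal S)$ a \emph{minimal disk sequence}.

Colding and Minicozzi \cite{CM4} showed that if the $\Omega_i$ are balls exhausting $\mathbb R^3$ and $K\neq\emptyset$, then the leaves of $\LL$ are parallel punctured planes. In a bounded region more can happen. Leaves may spiral into a punctured disk \cite{CMex}, the set $K$ may be any closed subset of a segment \cite{HW1}, and a leaf may be a proper annulus even though $K$ is empty \cite{HW2}. Hoffman and White asked whether a leaf can have more topology than an annulus. Bernstein and Tinaglia gave the following answer.

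\begin{thm}[\cite{BT}]\label{Main}
Let $N$ be a compact oriented Riemannian three-manifold with mean-convex boundary whose interior $\Omega$ contains no closed minimal surface, and let $(\Omega,K,\LL,\mathcal S)$ be a minimal disk sequence. Then every leaf $L$ of $\LL$ is a disk or an annulus. If the closure $\overline L$ of $L$ in $\Omega$ is a properly embedded minimal surface, then $\overline L$ is a disk, or an annulus that does not meet $K$.
\end{thm}

Here \emph{mean-convex} means that the mean curvature of $\partial N$ is nonnegative and that no component of $\partial N$ is minimal. This includes the strictly mean-convex case. It is the setting of White's isoperimetric inequality \cite{Wiso}, on which \cite{BT} also rests.

We deduce the first assertion of the theorem from two facts.
\begin{itemize}
\item[(A)] Any M\"obius band or pair of pants in a leaf has a boundary curve that lifts to closed curves in infinitely many $\Sigma_i$.
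\item[(B)] A boundary curve with such lifts bounds a disk in the leaf.
\end{itemize}
Fact (A) is topological and holds in any oriented three-manifold. The hypotheses on $N$ enter through (B). As in \cite{BT}, Colding--Minicozzi theory is used only for the assertion about $\overline L$. We do not treat the companion result of \cite{BT} on closures of laminations by disks.

Three ideas come from \cite{BT}: counting sheets along a loop, the observation that commutators have closed lifts, and the use of White's inequality to control the disks that closed lifts bound. See \cite{Tr} for a further development of that method. The crossing in (A) is modeled on the argument that excludes two columns of equal handedness in a parking garage limit of bounded genus; see \cite{MPR} and \cite[Section 5]{MT}. The barrier in (B) is a form of Hopf's, and (B) is analogous to the absence of vanishing cycles in Novikov's theory of foliations \cite{No}.

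The simplification lies in the choice of the curves to be spanned. In \cite{BT} these include commutators, which are not simple in the leaf. That requires several lifting properties, a case analysis of lifted commutators and a limiting argument for non-embedded boundaries. Separate arguments then exclude genus, a third end and one-sided leaves. Here commutators serve only to produce a crossing, only smooth Jordan curves are spanned, and (A) and (B) exclude all three possibilities. The barrier also shows directly that the spanning disk misses $K$, which is needed to rule out punctures.

\section{Notation}

Throughout, $\Omega$ is oriented, so a surface in $\Omega$ is two-sided exactly when it is orientable. We write $\BB_r(q)$ for an open geodesic ball, $|S|$ and $|\partial S|$ for area and length, and $A_S$ for the second fundamental form. A \emph{pair of pants} is a compact disk with two holes. Paths are concatenated from left to right.

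Let $W$ be a compact embedded surface, possibly with boundary. For small $\epsilon>0$, the normal geodesic segments of length $2\epsilon$ centered on $W$ are the fibers of an embedded tube $\NN_\epsilon(W)$, with projection $\Pi\colon\NN_\epsilon(W)\to W$. A point $x$ lies \emph{over} $\Pi(x)$, and a \emph{graph over $W$} is the image of a smooth section of $\Pi$ that avoids the ends of the fibers. If $W$ is orientable, we identify the tube with $W\times[-\epsilon,\epsilon]$ and call the last coordinate $t$.

\section{Minimal Laminations}

We use the following two properties, which are part of the definition of a minimal disk sequence. Both persist when we pass to a subsequence, and we do so without changing notation.
\begin{enumerate}
\item[(L1)] For each $q\in K$ there are $x_i\in\Sigma_i$ with $x_i\to q$ and $|A_{\Sigma_i}|(x_i)\to\infty$.
\item[(L2)] The lamination $\LL$ is closed in $\Omega\setminus K$, and each of its points is a limit of points of $\Sigma_i$. If $q_i\in\Sigma_i$ converge to $q\notin K$, then $q\in\LL$. Moreover, for large $i$, the $q_i$ lie on graphs in $\Sigma_i$ over a fixed neighborhood of $q$ in its leaf, and these graphs converge smoothly to that neighborhood. The size of the neighborhood is locally uniform in $q$.
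\end{enumerate}
Leaves carry their intrinsic topology. From now on $L$ is a fixed leaf.

\section{Closed Lifts}

Let $W\subset L$ be a compact connected subsurface with smooth boundary. By (L2), we may fix $\epsilon$ so small that $\NN_\epsilon(W)$ misses $K$ and $\Sigma_i$ is transverse to its fibers for large $i$. The tube lies in $\Omega_i$ for large $i$, so by properness each fiber meets $\Sigma_i$ in a finite set.

A \emph{lift} of a continuous map $h\colon Q\to W$ is a continuous map $\hat h\colon Q\to\Sigma_i\cap\NN_\epsilon(W)$ that avoids the ends of the fibers and satisfies $\Pi\circ\hat h=h$. By transversality, a lift of a map with connected domain is determined by any one of its values.

\begin{lem}\label{Lift}
Let $Q$ be a compact interval or a square, and let $h\colon Q\to W$ be continuous.
\begin{enumerate}
\item Suppose that $q_i\in\Sigma_i$ lies over $h(z_i)$, at a distance tending to zero. Then, for large $i$, there is a lift $h_i$ of $h$ with $h_i(z_i)=q_i$. These lifts converge uniformly to $h$, and smoothly if $h$ is smooth.
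\item Given two lifts of $h$ to the same $\Sigma_i$, the number of points of $\Sigma_i$ on the fiber segment between them is constant on $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), cut $Q$ into a grid of cells so small that (L2) applies to the image of each. Starting with a cell that contains $z_i$, order the cells so that each later one meets the union of its predecessors in a nonempty connected set. Lift them in turn. The pieces agree by uniqueness of lifts.

For (2), transversality and properness show that the intersection points move continuously and never merge. None can enter or leave through an end of the segment, since the ends are themselves intersection points.
\end{proof}

\begin{defn}
A smooth Jordan curve $\gamma\subset L$ has the \emph{closed lift property} if, along a subsequence, it has closed lifts $\gamma_i\subset\Sigma_i$ that converge to $\gamma$.
\end{defn}

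Fix $p\in W$ and points $p_i\in\Sigma_i$ over $p$ with $p_i\to p$. Label the points of $\Sigma_i$ over $p$ by consecutive integers, in their order along the fiber, so that $p_i$ has label $0$. For a loop $\alpha$ in $W$ based at $p$, and for large $i$, let $n_i(\alpha)$ be the label at which the lift of $\alpha$ from $p_i$ ends. By Lemma \ref{Lift}(2),
\begin{equation}\label{Shift}
\text{a lift of $\alpha$ that starts at label $k$ ends at label $n_i(\alpha)\pm k$,}
\end{equation}
where the sign is $+$ if $\alpha$ preserves the normal direction and $-$ if it reverses it.

Homotopies lift by Lemma \ref{Lift}(1), so two homotopic loops have the same $n_i$ for large $i$. If $W$ is orientable, then \eqref{Shift} also gives $n_i(\alpha\beta)=n_i(\alpha)+n_i(\beta)$ for large $i$. In that case the sequence $n_i(\alpha)$ depends, up to finitely many terms, only on the class of $\alpha$ in $H_1(W)$.

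For a smooth Jordan curve $\gamma\subset W$, choose a path $\tau$ from $p$ to $\gamma$ and put $n_i(\gamma)=n_i(\tau\gamma\tau^{-1})$. If this vanishes for infinitely many $i$, then $\gamma$ has the closed lift property. Indeed, in a closed lift of $\tau\gamma\tau^{-1}$ the two lifts of $\tau$ coincide, so the lift of $\gamma$ between them is closed.

\begin{prop}\label{Pants}
If $W\subset L$ is a M\"obius band or a pair of pants, then some component of $\partial W$ has the closed lift property.
\end{prop}

\begin{proof}
If $W$ is a M\"obius band, then $\partial W$ is homotopic to $\alpha^2$ for a loop $\alpha$ that reverses the normal direction. By \eqref{Shift}, $n_i(\alpha^2)=n_i(\alpha)-n_i(\alpha)=0$.

Now let $W$ be a pair of pants, and suppose that none of its boundary curves $\sigma_1,\sigma_2,\sigma_3$ has the closed lift property. Give them the boundary orientation, so that their sum vanishes in $H_1(W)$. For large $i$, the three integers $n_i(\sigma_j)$ are nonzero and have sum zero, so two of them have the same sign. After passing to a subsequence, renumbering the curves and possibly reversing the labels, we may assume that
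\[
a=n_i(\sigma_1)>0\qquad\text{and}\qquad b=n_i(\sigma_2)>0.
\]

View $W$ as a planar disk whose holes are bounded by $\sigma_1$ and $\sigma_2$. Draw a smooth figure eight with a transverse double point at $p$ and one lobe around each hole. Let $\alpha$ and $\beta$ be the lobes, oriented so as to be homologous to $\sigma_1$ and $\sigma_2$. They turn the same way around their holes, so the smooth figure eight is $\alpha\beta^{-1}$. Hence, at $p$, the initial arcs of $\alpha$ and $\beta$ form one branch of the figure eight, and their final arcs form the other.

Fix a large $i$ and lift the following two loops from $p_i$. By \eqref{Shift}, the lifts visit the labels shown:
\[
\begin{array}{ll}
\alpha\beta\alpha^{-1}\beta^{-1}: & 0,\ a,\ a+b,\ b,\ 0;\\[3pt]
\alpha^{-1}\beta^{-1}\alpha\beta: & 0,\ -a,\ -a-b,\ -b,\ 0.
\end{array}
\]
Both lifts are closed. Their only common point over $p$ is $p_i$, through which each passes once. If they met anywhere else, they would share a whole lifted lobe, by uniqueness of lifts. This is impossible, because every lifted lobe of the first has an endpoint with positive label and no lifted lobe of the second does.

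Near $p_i$, the first lift lies over the branch formed by the initial arcs, and the second lies over the other branch. Thus we have two closed curves in $\Sigma_i$ that meet exactly once, transversely. This cannot happen in a disk.
\end{proof}

\section{Main Proof}

From now on we assume the hypotheses of Theorem \ref{Main}. By the strong maximum principle, a connected minimal surface in $N$ that touches $\partial N$ at an interior point lies in $\partial N$. So $N$ contains no closed embedded minimal surface, and Theorem \ref{Iso} gives a constant $c$ with
\begin{equation}\label{IsoEq}
|S|\le c\,|\partial S|
\end{equation}
for every compact immersed minimal surface $S$ in $N$.

Let $\gamma\subset L$ be a smooth Jordan curve with the closed lift property that lies in the middle of a compact annulus $R\subset L$. It cuts $R$ into two halves $R_+$ and $R_-$. Pass to a subsequence along which $\gamma$ has closed lifts converging to it.

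Apply \eqref{Shift} with $W=R$ and with $p_i$ on these lifts. It shows that \emph{every} lift of $\gamma$ is closed. Call a graph over $R$ contained in $\Sigma_i$ a \emph{sheet}. Cut $R$ open into a square and apply Lemma \ref{Lift}(1). The lifts of the two cut edges agree over $\gamma$, hence everywhere. Therefore:
\begin{enumerate}
\item[$(*)$] Points $q_i\in\Sigma_i\cap\NN_\epsilon(R)$ whose distance to $R$ tends to zero lie, for large $i$, on sheets that converge smoothly to $R$.
\end{enumerate}

\begin{lem}\label{Span}
Let $\gamma_i\to\gamma$ be any closed lifts, and let $D_i\subset\Sigma_i$ be the compact disks that they bound. Along a subsequence, the $D_i$ are graphs over an embedded minimal disk $D\subset\Omega$ with $\partial D=\gamma$, and they converge smoothly to $D$. The disk $D$ does not depend on the lifts or on the subsequence.
\end{lem}

\begin{proof}
The $D_i$ have bounded area by \eqref{IsoEq}. Each contains one half of the sheet through $\gamma_i$, say the half over $R_+$. Any other sheet is contained in $D_i$ or disjoint from it. Sheets are disjoint and have area bounded below, so $D_i$ contains boundedly many. By $(*)$, after passing to a subsequence, a fixed number $m\geq0$ of these converge smoothly to $R$, and the rest stay away from $R$. Again by $(*)$, no other part of $D_i$ approaches $\gamma$. So, near $\gamma$, the $D_i$ converge smoothly to $R_+$ with multiplicity $m+1$ and to $R_-$ with multiplicity $m$.

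Extend $N$ slightly past its boundary, and apply Theorem \ref{Cpt} outside shrinking neighborhoods of $\gamma$. A diagonal subsequence converges, away from $\gamma$, to a smooth properly embedded minimal surface. Let $D\subset N$ be the union of this surface with $\gamma$. As the Hausdorff limit of the $D_i$, it is compact and connected. By the previous paragraph, it is a smooth embedded minimal surface, which is closed if $m>0$ and has boundary $\gamma$ if $m=0$. It misses $\partial N$ by the strong maximum principle.

As $\Omega$ contains no closed minimal surface, $m=0$. The connected surface $D\setminus\gamma$ therefore has multiplicity one, and the convergence is smooth by Theorem \ref{Cpt}. So $D_i$ is a graph over $D$ for large $i$, and $D$ is a disk.

Any other disk $D'$ obtained in this way agrees near $\gamma$ with $R_+$ or with $R_-$. In the first case $D'=D$ by unique continuation. In the second, $D$ and $D'$ together form a closed immersed minimal surface, contrary to \eqref{IsoEq}.
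\end{proof}

\begin{prop}\label{Fill}
The disk $D$ lies in $L$. In particular, $\gamma$ bounds a disk in $L$.
\end{prop}

\begin{proof}
It is enough to show that $D\cap K=\emptyset$. For then $D$ lies locally in leaves by (L2), and it is connected and contains $\gamma$.

Suppose that $q\in D\cap K$, and take $x_i\to q$ as in (L1). Note that $q\notin\gamma$. Let $T=D\times[-\epsilon,\epsilon]\subset\Omega$ be a thin tube around $D$, and write $D_i$ as the graph of a function $u_i$, so that $u_i\to0$ smoothly. For large $i$ the set $\Sigma_i\cap T$ is compact, and any graph over $D$ contained in $\Sigma_i$ is one of its components. Let $C_i$ be the component containing $x_i$. The $D_i$ have bounded curvature, so $C_i\neq D_i$ for large $i$. We may assume that $C_i$ lies above $D_i$.

Let $J=\Delta_D+|A_D|^2+\operatorname{Ric}(\nu,\nu)$ be the Jacobi operator of $D$, where $\nu$ is the upward unit normal. Take a smooth function $f$ on the closed disk $D$ without critical points, and put $\varphi=e^{\lambda f}$. For a fixed large $\lambda$,
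\[
J\varphi=\bigl(\lambda^2|\nabla f|^2+\lambda\Delta_Df+|A_D|^2+\operatorname{Ric}(\nu,\nu)\bigr)\varphi>0\quad\text{on }D.
\]
Let
\[
s_i=\min_{C_i}\frac{t-u_i}{\varphi}>0,
\]
and let $y_i\in C_i$ attain the minimum. Evaluating the quotient at $x_i$ shows that $s_i\to0$, and hence $t(y_i)\to0$.

Let $H(u)$ be the upward component of the mean curvature vector of the graph of $u$. It is a smooth function of the $2$-jet of $u$, and its linearization at $u=0$ is $J$. Since $H(u_i)=0$, $u_i\to0$ and $s_i\to0$,
\[
H(u_i+s_i\varphi)=s_i\bigl(J\varphi+o(1)\bigr)>0
\]
on $D$ for large $i$. The minimal surface $C_i$ lies above the graph of $u_i+s_i\varphi$ and touches it at $y_i$. By the maximum principle, this cannot happen over the interior of $D$. So $y_i$ lies over $\gamma$.

By $(*)$, the points $y_i$ lie on closed lifts $\gamma_i'\to\gamma$. By Lemma \ref{Span}, along a subsequence these bound graphs $D_i'\subset\Sigma_i$ over the same disk $D$, and $D_i'\to D$ smoothly. Now $D_i'$ is a component of $\Sigma_i\cap T$ containing $y_i$, so $D_i'=C_i$. Hence $|A_{\Sigma_i}|(x_i)$ is bounded along this subsequence, a contradiction.
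\end{proof}

\section{Minimal Disk Sequences}

The next lemma is needed only for the assertion about $\overline L$, where it supplies the hypothesis of Theorem \ref{CM}.

\begin{lem}\label{Local}
Let $q\in\Omega$ and let $r$ be sufficiently small. Then, for every $i$, each component of $\Sigma_i\cap\BB_r(q)$ is a disk.
\end{lem}

\begin{proof}
Let $d$ be the distance from $q$, and write $\BB_\rho=\BB_\rho(q)$. Fix a small $r_0$ such that $\nabla^2(d^2/2)\geq\frac34 g$ on $\BB_{r_0}$, where $g$ is the metric. Take $r<r_0/2$ so small that $(1+c/r)(2r/r_0)^{3/2}<1$.

Suppose that a Jordan curve in $\Sigma_i\cap\BB_r$ bounds a disk $E\subset\Sigma_i$ that leaves $\BB_r$. For a generic $r'$ slightly less than $r$, the set $S=E\setminus\BB_{r'}$ is a compact minimal surface of positive area with $\partial S\subset\partial\BB_{r'}$. Put $v(\rho)=|S\cap\BB_\rho|$ and integrate $\Delta_S(d^2/2)\geq\frac32$ over $S\cap\BB_\rho$. The boundary term from $\partial S$ is nonpositive, so $\frac32v(\rho)\le\rho v'(\rho)$ for almost every $\rho\in(r',r_0)$. Thus $v(2r)\le(2r/r_0)^{3/2}|S|$.

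By the coarea formula, some regular value $\rho\in(r,2r)$ has $|S\cap\partial\BB_\rho|\le v(2r)/r$. Applying \eqref{IsoEq} to $S\setminus\BB_\rho$ gives $|S|\le(1+c/r)\,v(2r)<|S|$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
The leaf $L$ is not compact, since $\Omega$ contains no closed minimal surface. If $L$ contained a M\"obius band, then by Propositions \ref{Pants} and \ref{Fill} a disk in $L$ would cap it off, and $L$ would be compact. So $L$ is orientable.

Suppose that $L$ is neither a disk nor an annulus. Then it has positive genus or at least three ends, so it contains a pair of pants none of whose boundary curves bounds a disk in $L$. (In the first case, cut a one-holed torus along a nonseparating curve. In the second, separate the ends into three nonempty groups.) This contradicts Propositions \ref{Pants} and \ref{Fill}, and proves the first assertion.

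Now suppose that $M=\overline L$ is a properly embedded minimal surface. Then $M\setminus K=L$. Indeed, in a lamination chart around a point $z\in M\setminus K$, each plaque of $L$ is open and closed in the part of $M$ in the chart. So a plaque that passes close enough to $z$ contains $z$.

Let $q\in M\cap K$. By Lemma \ref{Local} and Theorem \ref{CM}, there is an embedded minimal disk $\Gamma$ through $q$ such that $\Gamma\setminus\{q\}$ lies in a leaf. By the maximum principle, two minimal surfaces in a three-manifold have no isolated intersection point. So $\Gamma\setminus\{q\}$ meets $M\setminus K=L$, and hence lies in $L$. Therefore $\Gamma$ is a neighborhood of $q$ in $M$ that contains no other point of $K$.

Thus $M\cap K$ is discrete, and each of its points gives an end of $L$. Since $M$ is not compact, $L$ has at least one further end. But $L$ has at most two ends. So either $M\cap K=\emptyset$ and $M=L$, or $M$ is obtained from the annulus $L$ by filling in one puncture, and is a disk.
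\end{proof}

\appendix
\section{Results of White and of Colding and Minicozzi}

We state the three published results used above. The first is White's isoperimetric inequality \cite[Theorem 2.1]{Wiso}.

\begin{thm}\label{Iso}
Let $N$ be a compact Riemannian three-manifold with mean-convex boundary that contains no closed embedded minimal surface. Then there is a constant $c$ such that $|S|\le c|\partial S|$ for every compact immersed minimal surface $S$ in $N$.
\end{thm}

The second is the standard compactness theorem, which goes back to \cite{An,CS,W87}. This form is \cite[Theorem 1.1]{Wcpt}.

\begin{thm}\label{Cpt}
Let $M_i$ be properly embedded minimal surfaces in an open subset of a Riemannian three-manifold, with area and genus uniformly bounded on compact sets. Then a subsequence converges to a smooth, properly embedded minimal surface. On each component of the limit, the convergence is either smooth with multiplicity one, or smooth away from a discrete set with some multiplicity greater than one.
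\end{thm}

The third is due to Colding and Minicozzi \cite[Theorem 5.8]{CM2}. This form is \cite[Theorem 4(1) and Remark 7]{WC1}.

\begin{thm}\label{CM}
Let $B$ be a sufficiently small geodesic ball in a Riemannian three-manifold, and let $M_i$ be properly embedded minimal surfaces in $B$ all of whose components are disks. Suppose that their curvatures blow up at each point of a closed set $K\subset B$, and that they converge to a minimal lamination $\LL$ in $B\setminus K$. Then each $q\in K$ is an interior point of a smooth embedded minimal disk $\Gamma$ such that $\Gamma\setminus\{q\}$ lies in a leaf of $\LL$.
\end{thm}

\end{document}
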